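\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}

\title[Sorting Catalan posets]{An elementary bound on the sorting probability\\ of Catalan posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Chan--Pak--Panova bound
$\de(P_n)=O\bigl(n^{-5/4}\bigr)$ on the \emph{sorting probability} of the
\emph{Catalan poset}~$P_n$, with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{sorting probability} of a poset measures how evenly a single
comparison can split its linear extensions. The \emph{$\frac13$--$\frac23$
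Conjecture} of Kislitsyn~\cite{Kis} and Fredman~\cite{Fre} says that it is at
most~$\frac13$ for every finite poset other than a chain. Kahn and
Saks~\cite{KS} were the first to bound it away from~$1$. See~\cite[\S13]{CP}
for a survey, and~\cite{ACPP} for recent progress.

This note concerns the \emph{Catalan poset} $P_n:=C_2\times C_n$, the product
of chains of sizes $2$ and~$n$. It has $\Cat(n)=\frac1{n+1}\binom{2n}{n}$
linear extensions, and some comparison splits them almost exactly in half.
To be precise, let $L$ be a uniformly random linear extension of a finite
poset~$P$, and put
\[
\de(P)\,:=\,\min_{x\ne y}\,\bigl|\,\Pb[L(x)<L(y)]-\Pb[L(y)<L(x)]\,\bigr|.
\]

\begin{thm}\label{t:main}
We have $\de(P_n)=O\bigl(n^{-5/4}\bigr)$. More precisely,
$\de(P_n)\le 20\,n^{-5/4}$ for all $n\ge 10^4$.
\end{thm}

The inequality $\de(P_n)\le\frac13$ for $n\ge2$ is a case of Linial's theorem
on posets of width two~\cite{Lin}. Chan, Pak and Panova obtained
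$\de(P_n)=O(n^{-1/2})$ from a general result on Young diagrams~\cite{CPP1},
and then proved the $O(n^{-5/4})$ bound in~\cite{CPP2}. The latter proof uses
the asymptotic estimates of Miner and Pak~\cite{MP} for the probability that a
Dyck path visits a given point, together with two computer calculations.
Later, Ekhad and Zeilberger~\cite{EZ} found a one-line proof of the weaker
bound $\de(P_n)=O(1/n)$, and Jaldevik and Snellman~\cite{JS} gave exact
formulas for the comparison probabilities in two-row shapes.

Our proof needs only the ballot formula. It uses no Stirling approximation, no
tail estimates and no computer. We take two things from~\cite{CPP2}. One is
the plan of sliding a pair of elements along the two rows until its comparison
probability crosses~$\frac12$. The other is a product formula for the effect
of one such move (Lemma~\ref{l:step}), for which we give a short derivation.
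The new ingredient is the way we locate the crossing. We follow two adjacent
diagonals, and pass from one to the other where the gap between them is
smallest. This gap then cancels from the resulting inequality, so no lower
bound on visiting probabilities is needed.

\subsection*{Notation}
The elements of $P_n$ are the pairs $(i,j)$, where $i\in\{1,2\}$ is the
\emph{row} and $1\le j\le n$. A linear extension is an order preserving
bijection $L:P_n\to\{1,\dots,2n\}$. We set $L(2,0):=0$. Coordinates of
lattice points are always integers.

\section{Comparisons via lattice paths}\label{s:paths}

For $1\le a\le n$ and $0\le b\le n$, define
\[
F(a,b)\,:=\,\Pb\bigl[L(1,a)<L(2,b)\bigr].
\]
Then $F(a,0)=0$. We have $\de(P_n)\le|2F(a,b)-1|$, by definition if $b\ge1$
and trivially if $b=0$.

Encode $L$ by a lattice path $\ga$ from $(0,0)$ to $(n,n)$, whose $t$-th step
goes East if $L^{-1}(t)$ is in the first row, and North otherwise. Under this
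standard bijection, $\ga$ is uniform among the East--North paths which stay in
the triangle $\{(a,b):0\le b\le a\le n\}$. Denote by $p(a,b)$ the probability
that $\ga$ visits~$(a,b)$.

\begin{prop}\label{p:edges}
For $1\le a<n$ and $0\le b\le a$, we have
\begin{align}
F(a,b)-F(a+1,b)\,&=\,\Pb\bigl[\ga\text{ has the step }(a,b-1)\to(a,b)\bigr],
\label{eq:north}\\
F(a+1,b+1)-F(a+1,b)\,&=\,\Pb\bigl[\ga\text{ has the step }(a,b)\to(a+1,b)\bigr].
\label{eq:east}
\end{align}
\end{prop}

\begin{proof}
The $a$-th East step is made at time $L(1,a)$, and the $b$-th North step at
time $L(2,b)$. Hence both sides of~\eqref{eq:north} are the probability that
$L(1,a)<L(2,b)<L(1,a+1)$, and both sides of~\eqref{eq:east} are the
probability that $L(2,b)<L(1,a+1)<L(2,b+1)$.
\end{proof}

We need two lemmas, both proved in Section~\ref{s:lemmas}. The first computes
the increments of $F$ along a \emph{diagonal} $a-b=z$. It is equivalent to a
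formula in~\cite[\S4.3--4.4]{CPP2}.

\begin{lemma}\label{l:step}
Let $0\le b<a<n$, and put $z:=a-b$ and $m:=n-a-b$. Then
\begin{equation}\label{eq:step}
F(a+1,b+1)-F(a,b)\,=\,p(a,b)\cdot\frac{z(z+2)}{z+1}\cdot\frac{m}{n^2-m^2}\,.
\end{equation}
\end{lemma}

The second lemma bounds $p$ from above, and shows that $F$ exceeds $\frac12$
somewhere far from the main diagonal.

\begin{lemma}\label{l:bounds}
\textup{(i)} For $0\le b\le a\le n$ and $z:=a-b$, we have
\[
p(a,b)\,\le\,\frac{6(z+1)}{(z+2)(z+3)}\,.
\]
\textup{(ii)} For $n\ge16$, there is a point $(a,b)$ with $F(a,b)>\frac12$ and
$a-b\ge\frac12\sqrt n-3$.
\end{lemma}

In the setting of Lemma~\ref{l:step}, it follows from~\eqref{eq:step} and
Lemma~\ref{l:bounds}(i) that
\begin{equation}\label{eq:two}
\frac{zm}{n^2}\,p(a,b)\,\le\,F(a+1,b+1)-F(a,b)\,\le\,\frac{6m}{n^2-m^2}
\qquad\text{whenever }\ m\ge0.
\end{equation}

\section{Proof of Theorem~\ref{t:main}}\label{s:theorem}

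Let $n\ge10^4$, and let $z$ be the largest integer such that $F>\frac12$
somewhere on the diagonal $a-b=z$. By Lemma~\ref{l:bounds}(ii), we have
$z\ge\frac12\sqrt n-3\ge0.47\sqrt n$. Since $F(z,0)=0$, this diagonal has a
point $(a,b)$, with $0\le b<a<n$, such that
\[
F(a,b)\,\le\,\tfrac12\,<\,F(a+1,b+1).
\]
Put $m:=n-a-b$, and note that $m>0$ by~\eqref{eq:step}. Averaging the bounds
$\de(P_n)\le1-2F(a,b)$ and $\de(P_n)\le2F(a+1,b+1)-1$, and
using~\eqref{eq:two}, we get
\begin{equation}\label{eq:delta}
\de(P_n)\,\le\,F(a+1,b+1)-F(a,b)\,\le\,\frac{6m}{n^2-m^2}\,.
\end{equation}

We claim that
\begin{equation}\label{eq:m}
m\,<\,\frac{2n}{\sqrt z}+3.
\end{equation}
To prove this, we may assume that $m\ge4$. Let $k:=\lfloor m/2\rfloor$, so that
$a+k<n$. For $1\le j\le k$, put
\[
u_j\,:=\,F(a+j,\,b+j),\qquad v_j\,:=\,F(a+j+1,\,b+j).
\]
Then $u_1>\frac12\ge v_k$, where the second inequality holds because $z$ is
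maximal.

Choose the index $i$ for which the gap $\ve:=u_i-v_i$ is smallest.
By~\eqref{eq:north}, each gap $u_j-v_j$ is the probability of the step
$(a+j,b+j-1)\to(a+j,b+j)$. Thus $\ve\ge0$, and $p\ge\ve$ at both ends of each
of these $k$ steps. For $1\le j<k$, apply the lower bound in~\eqref{eq:two} at
the points $(a+j,b+j)$ and $(a+j+1,b+j)$. Both points are such ends, so
\[
u_{j+1}-u_j\,\ge\,\frac{z\,(m-2j)}{n^2}\,\ve,\qquad
v_{j+1}-v_j\,\ge\,\frac{(z+1)(m-2j-1)}{n^2}\,\ve.
\]
Both right-hand sides are at least $\ve z\,(2k-2j-1)/n^2$. Now go from $u_1$
to $u_i$, drop to $v_i$, and continue to~$v_k$:
\begin{align*}
0\,>\,v_k-u_1\,&=\,\sum_{j=1}^{i-1}(u_{j+1}-u_j)\,-\,\ve\,+\,
\sum_{j=i}^{k-1}(v_{j+1}-v_j)\\
&\ge\,\frac{\ve z}{n^2}\sum_{j=1}^{k-1}(2k-2j-1)\,-\,\ve
\ =\ \ve\left(\frac{z\,(k-1)^2}{n^2}-1\right).
\end{align*}
As $\ve\ge0$, the last factor is negative. Therefore $k-1<n/\sqrt z$, which
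gives~\eqref{eq:m}.

Finally, from \eqref{eq:m}, $z\ge0.47\sqrt n$ and $n\ge10^4$, we get
$m\le3n^{3/4}\le0.3\,n$. By~\eqref{eq:delta},
\[
\de(P_n)\,\le\,\frac{18\,n^{3/4}}{0.91\,n^2}\,<\,20\,n^{-5/4}.
\]
This proves the theorem.\qed

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Preliminaries}
For $0\le b\le a$, let $f(a,b)$ be the number of East--North paths from
$(0,0)$ to $(a,b)$ which never go above the main diagonal. The \emph{ballot
formula} (see e.g.~\cite[\S III.1]{Fel}) states that
\begin{equation}\label{eq:ballot}
f(a,b)\,=\,\frac{(a-b+1)\,(a+b)!}{(a+1)!\;b!}
\,=\,\frac{a-b+1}{a+b+1}\binom{a+b+1}{b}.
\end{equation}
The reflection $(a,b)\mapsto(n-b,n-a)$, combined with reversal of time,
preserves the distribution of~$\ga$. Splitting $\ga$ at $(a,b)$ and reflecting
the second part, we obtain
\begin{equation}\label{eq:p}
p(a,b)\,=\,\frac{f(a,b)\,f(n-b,n-a)}{\Cat(n)}\,.
\end{equation}

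\subsection{Proof of Lemma~\ref{l:step}}
Condition on $\ga$ visiting $(a,b)$. By~\eqref{eq:ballot}, the path arrives
there by a North step with probability
\[
\frac{f(a,b-1)}{f(a,b)}\,=\,\frac{z+2}{z+1}\cdot\frac{b}{n-m}\,,
\]
where $f(a,-1):=0$. The reflection fixes $z$, and replaces $b$ and $m$ by $n-a$
and~$-m$. Hence the path leaves by an East step with probability
$\frac{z+2}{z+1}\cdot\frac{n-a}{n+m}$. Subtracting \eqref{eq:north}
from~\eqref{eq:east} gives
\[
F(a+1,b+1)-F(a,b)\,=\,p(a,b)\,\frac{z+2}{z+1}
\left(\frac{n-a}{n+m}-\frac{b}{n-m}\right).
\]
Since $n-a=b+m$, we have $(n-a)(n-m)-b(n+m)=m(n-m-2b)=mz$, and
\eqref{eq:step} follows.\qed

\subsection{Proof of Lemma~\ref{l:bounds}}\label{ss:bounds}
(i) Put $t:=a+b$. By \eqref{eq:ballot} and~\eqref{eq:p},
\[
p(a,b)\,=\,C\,(z+1)^2\binom{t+1}{b}\binom{2n-t+1}{n-a},
\]
where $C$ depends only on $n$ and~$t$. Replace $(a,b)$ by $(a-i,b+i)$, where
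$0\le i\le z/2$. The two lower indices grow, but remain at most $t/2$ and
$n-t/2$ respectively, so neither binomial coefficient decreases. The path
visits at most one of these points. Therefore
\[
1\,\ge\sum_{0\le i\le z/2}p(a-i,b+i)
\,\ge\,\frac{p(a,b)}{(z+1)^2}\sum_{0\le i\le z/2}(z+1-2i)^2
\,=\,\frac{p(a,b)}{(z+1)^2}\binom{z+3}{3},
\]
where the last sum telescopes because $(z+1)^2=\binom{z+3}3-\binom{z+1}3$.
This proves~(i).

\smallskip

(ii) On the line $a+b=n$, equation~\eqref{eq:p} reads
$p(a,b)=f(a,b)^2/\Cat(n)$. For a point of this line with $b\ge1$ and
$z=a-b\ge0$, the ratio
\[
\frac{f(a+1,b-1)}{f(a,b)}\,=\,\frac{(z+3)(n-z)}{(z+1)(n+z+4)}
\]
exceeds $1$ exactly when $(z+2)^2<n+2$. So $p$ strictly increases along this
line, moving away from the main diagonal, as long as $a-b\le\sqrt n$.

Let $c:=\lceil n/2\rceil$ and $r:=\lfloor\sqrt n/4\rfloor\ge1$. After $n$
steps, the path is at $(c+i,\,n-c-i)$ for some $i\ge0$. The points with $i<2r$
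have coordinate difference at most $4r-1<\sqrt n$. Hence the event $i<r$ is
less likely than the event $r\le i<2r$, and so it has probability less
than~$\frac12$.

Now put $a:=c+r$ and $b:=n+1-a$. With probability greater than $\frac12$, the
first $n$ steps include at least $a$ East steps, and thus fewer than $b$ North
steps. In that case $L(1,a)<L(2,b)$. We conclude that $F(a,b)>\frac12$, while
$a-b\ge2r-1\ge\frac12\sqrt n-3$.\qed

\section{Final remarks and open problems}

\subsection{}
In~\cite[\S3]{CPP2}, the crossing is located by two separate estimates: the
gap between adjacent diagonals is $O(n^{-1/2})$, and the relevant visiting
probabilities are $\Omega(n^{-1/2})$. Both rest on~\cite[Thm~3.3]{MP}. In
Section~\ref{s:theorem}, the single number $\ve$ plays both roles, and its size
is irrelevant. Also, no upper bound on $z$ is required, since
\eqref{eq:delta} and~\eqref{eq:m} only improve as $z$ grows.

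\subsection{}
Applying Lemma~\ref{l:step} at $(1,0)$ gives
$p(2,0)=F(2,1)=\frac{3(n-1)}{2(2n-1)}$. Applying it again at $(2,0)$ gives
$F(3,1)=\frac{n-2}{2n-1}$ for $n\ge3$. This recovers the bound
$\de(P_n)\le\frac3{2n-1}$ of Ekhad and Zeilberger~\cite{EZ}.

\subsection{}
We have not tried to optimize the constant in Theorem~\ref{t:main}. Chan, Pak
and Panova conjecture in~\cite[\S5.4]{CPP2} that the exponent $-\frac54$ cannot
be lowered, and yet that $\de(P_n)=o\bigl(n^{-5/4}\bigr)$. The argument above
does not address either conjecture.

\begin{thebibliography}{CPP2}

\bibitem[ACPP]{ACPP}
M.~Aires, S.~H.~Chan, I.~Pak and G.~Panova,
Breaking the infinite barrier in the $\frac13$--$\frac23$ conjecture,
preprint (2026), arXiv:2609.30888.

\bibitem[CP]{CP}
S.~H.~Chan and I.~Pak,
Linear extensions of finite posets, arXiv:2311.02743.

\bibitem[CPP1]{CPP1}
S.~H.~Chan, I.~Pak and G.~Panova,
Sorting probability for large Young diagrams,
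\emph{Discrete Anal.} (2021), Paper No.~24, 57~pp.

\bibitem[CPP2]{CPP2}
S.~H.~Chan, I.~Pak and G.~Panova,
Sorting probability of Catalan posets,
\emph{Adv.\ Appl.\ Math.} \textbf{129} (2021), Paper No.~102221.
Section numbers refer to arXiv:2005.13686.

\bibitem[EZ]{EZ}
S.~B.~Ekhad and D.~Zeilberger,
Experimenting with standard Young tableaux,
\emph{Math.\ Comput.\ Sci.} \textbf{18} (2024); arXiv:2303.17023.

\bibitem[Fel]{Fel}
W.~Feller,
\emph{An introduction to probability theory and its applications}, Vol.~I,
third ed., Wiley, New York, 1968.

\bibitem[Fre]{Fre}
M.~L.~Fredman,
How good is the information theory bound in sorting?,
\emph{Theoret.\ Comput.\ Sci.} \textbf{1} (1976), 355--361.

\bibitem[JS]{JS}
A.~Jaldevik and J.~Snellman,
Poset probability in two-row partition posets,
preprint (2025), arXiv:2501.11073.

\bibitem[KS]{KS}
J.~Kahn and M.~Saks,
Balancing poset extensions,
\emph{Order} \textbf{1} (1984), 113--126.

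\bibitem[Kis]{Kis}
S.~S.~Kislitsyn,
A finite partially ordered set and its corresponding set of permutations,
\emph{Math.\ Notes} \textbf{4} (1968), 798--801.

\bibitem[Lin]{Lin}
N.~Linial,
The information-theoretic bound is good for merging,
\emph{SIAM J.\ Comput.} \textbf{13} (1984), 795--801.

\bibitem[MP]{MP}
S.~Miner and I.~Pak,
The shape of random pattern-avoiding permutations,
\emph{Adv.\ Appl.\ Math.} \textbf{55} (2014), 86--130.

\end{thebibliography}

\end{document}
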